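# Local asymptotics of first passage times under Spitzer's condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau_x$ be the first passage time above $x$ of a random walk or Lévy process $X$ with $P(X_t>0)\to\rho\in(0,1)$. We prove the local limit theorem $P(t-1<\tau_x\le t)\sim\rho P(\tau_x>t)/t$, uniformly over the levels $x$ for which $P(\tau_x>t)\to0$. There is one explicit lattice exception, which we show is necessary for random walks. No domain of attraction, moment or smoothness condition is assumed. We also treat Lévy processes for which $P(X_t\ge0)$ and $P(X_t\le 0)$ are bounded away from zero. For these we show that $\tau_x$ has a continuous density, bound it universally, and find its behaviour at zero and, under Spitzer's condition, at infinity.

## 1. Introduction and results

Let $X$ be a random walk, with time set $\mathbb T=\{0,1,2,\dots\}$, or a Lévy process, with $\mathbb T=[0,\infty)$. Assume that $X_0=0$ and that $X$ is not identically zero. Put
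$$M_t=\sup_{s\le t}X_s,\qquad \tau_x=\inf\{t:X_t>x\},\qquad G_x(t)=P(\tau_x>t),\qquad \rho_t=P(X_t>0).$$
A *level* is a number $x\ge0$ for a walk, and $x>0$ for a Lévy process.

Doney and Savov [9] start from the question: does $\tau_x$ have a density, and how does it behave at zero and infinity? They answer it for strictly stable processes.

The *tail* of $\tau_x$ is understood in general. For $\rho\in(0,1)$, $G_x$ is regularly varying with index $-\rho$ if and only if Spitzer's condition
$$\rho_t\to\rho\qquad(t\to\infty)\tag{1}$$
holds [14, 6, 4]. Formal differentiation suggests the local version
$$P(t-\Delta<\tau_x\le t)\sim \rho\,\Delta\,G_x(t)/t.\tag{2}$$

### Previous results

The general results known to me require $X$ to be in the domain of attraction of a stable law.

* Eppel [10] and Alili and Doney [1] proved (2) for walks with finite variance.
* Vatutin and Wachtel [16] settled the case $x=0$ for asymptotically stable walks. They found that (2) fails exactly for walks on a shifted lattice whose ladder height has finite mean.
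* Doney [7] obtained estimates uniform in $x$ for asymptotically stable walks.
* Doney and Rivero [8] treated asymptotically stable Lévy processes. They also showed that $\tau_x$ is absolutely continuous when $X$ does not creep upwards, and noted that otherwise it can be singular.

The recent paper [17], on the complementary case of negative drift, reviews these results. Without a stable limit only special cases were known. They include $x=0$ for symmetric continuous walks [11, Ch. XII], a lattice case with finite mean ladder height [1], and walks with a prescribed rate of convergence in (1) [5]. Kwaśnicki, Małecki and Ryznar [12] treated a class of symmetric processes with completely monotone jumps.

Condition (1) is much weaker than attraction to a stable law. It holds for every symmetric process. For any $\rho\in(0,1)$, it also holds for a strictly stable process with positivity parameter $\rho$, time-changed by an arbitrary independent subordinator. Under (1) there need be no limit law for $X_t$, so the local limit theorem used in [16, 7, 8] is not available.

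### New results

Call a walk *periodic* if $X_1$ is supported by $b+d\mathbb Z$, with $d$ maximal and $b\notin d\mathbb Z$. Call a Lévy process *periodic* if it is a nonzero drift plus a compound Poisson process on a lattice $d\mathbb Z$. Call $X$ *exceptional* if it is periodic and its ascending ladder heights have finite mean. Simple random walk is an example.

**Theorem 1.** *Assume $0<\liminf\rho_t\le\limsup\rho_t<1$ as $t\to\infty$. Fix $\Delta>0$, with $\Delta=1$ for a walk, and let $t\in\mathbb T$, $t\ge4\Delta$.*

*(a) For all levels $x$, $\;P(t-\Delta<\tau_x\le t)\le C\,G_x(t)/t$.*

*(b) If $X$ is not exceptional, there is $\beta>0$ such that, as $t\to\infty$, uniformly in all levels $x$ and all $u=2^j\Delta\le t/4$ with $j\ge0$,*
$$\left|\frac{P(t-\Delta<\tau_x\le t)}{\Delta}-\frac{P(t-u<\tau_x\le t)}{u}\right|\le\Big(C(u/t)^\beta+o(1)\Big)\frac{G_x(t)}{t}.$$

*(c) If $X$ is not exceptional and (1) holds, then (2) holds for every fixed level $x$. More generally, it holds whenever $t\to\infty$ and $x=x(t)$ satisfies $G_x(t)\to0$.*

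For asymptotically stable $X$ with norming $c_t$, the regime in (c) is $x=o(c_t)$. Part (b) also covers the intermediate regime: if $\tau_{x(t)}/t$ converges weakly to a law with a continuous density $h$, then $tP(t-\Delta<\tau_{x(t)}\le t)\to\Delta h(1)$.

For ladder epochs the hypotheses are necessary and sufficient.

**Theorem 2.** *Let $X$ be any random walk and let $\rho\in(0,1)$. Then $nP(\tau_0=n)/P(\tau_0>n)\to\rho$ if and only if (1) holds and $X$ is not exceptional.*

Say that $X$ is *$\varepsilon$-balanced at time $t$* if $P(X_t\ge0)\ge\varepsilon$ and $P(X_t\le0)\ge\varepsilon$. Throughout, $0<\varepsilon\le1/2$.

**Theorem 3.** *Let $X$ be a Lévy process with Lévy measure $\Pi$ that is $\varepsilon$-balanced at all times. For every $x>0$, $\tau_x$ has a continuous density $h_x$ on $(0,\infty)$, and:*

*(a) $h_x(t)\le C_\varepsilon G_x(t)/t$ for all $t,x>0$, where $C_\varepsilon$ depends only on $\varepsilon$;*

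*(b) if (1) holds with $\rho\in(0,1)$, then $h_x(t)\sim\rho G_x(t)/t$ whenever $t\to\infty$ and $G_x(t)\to0$;*

*(c) if $\Pi(\{x\})=0$, then $h_x(t)\to\Pi((x,\infty))$ as $t\downarrow0$.*

Theorem 3 covers all symmetric Lévy processes and the time-changed stable processes above. The law of $X_t$ may be singular. For stable processes, (b) and (c) give the two first passage asymptotics of [9], and hence by scaling both asymptotics of the density of the supremum.

The main new tool is the following inequality.

**Theorem 4.** *Let $t,u\in\mathbb T$ with $0<u\le t$, and let $X$ be $\varepsilon$-balanced at all times up to $t$. For a Lévy process,*
$$\sup_y|P(X_{t+u}\le y)-P(X_t\le y)|\le C_\varepsilon\,\frac ut\log\frac{2t}u .$$
*For a walk the same bound holds with an additional term $C_\varepsilon t^{-1/2}$.*

By Zaitsev's inequality, balance at the single time $u$ gives the order $(u/t)^{1/2}$. For symmetric laws, Arak's method gives the order $u/t$ (with $u$ even for walks); see [2, Ch. V] and [18]. Theorem 4 nearly reaches that order without symmetry.

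### Method

Spitzer's identity expresses $t$ times the law of $M_t$ as a space-time convolution of the laws of $X_s^+$ and $M_{t-s}$. By Theorem 4, the first factor is almost Lipschitz in time, in the Kolmogorov norm. The second factor is $\varepsilon$-Hölder in total variation. The exponents add up to more than one, which allows us to differentiate $G_x$. An optional stopping argument controls the error caused by small scales.

We do not treat $\rho\in\{0,1\}$, or the large deviation regime of [7], which needs assumptions on the tail of $X_1$.

## 2. Notation and standard tools

Write $\|\cdot\|$ for the supremum norm and $F_t(y)=P(X_t\le y)$. Let $Z$ be independent of $X$, with density proportional to $(\sin(y/8)/y)^4$. Then $E|Z|<\infty$, and the characteristic function $\varphi_Z$ vanishes outside $[-\frac12,\frac12]$. For $r\ge0$ put
$$F_t^r(y)=P(X_t+rZ\le y).$$

**Concentration functions** [13, Ch. III]. Let $Q(Y,r)=\sup_yP(y\le Y\le y+r)$. Adding an independent variable to $Y$ does not increase $Q$, and $Q(Y,\lambda r)\le(1+\lambda)Q(Y,r)$. Hence
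$$\|F_t^r-F_t\|\le C\,Q(X_t,r).\tag{3}$$
For i.i.d. $Y_i$, the Kolmogorov–Rogozin inequality states that
$$Q(Y_1+\dots+Y_n,r)\le C\big(n(1-Q(Y_1,r))\big)^{-1/2}.\tag{4}$$
If $Y$ has characteristic function $f$, Esseen's inequalities state that
$$c\,r\int_{|\xi|\le1/r}|f|^2d\xi\le Q(Y,r)\le C\,r\int_{|\xi|\le1/r}|f|\,d\xi.\tag{5}$$

**Wiener–Hopf factorization** [11, Chs. XII, XVIII], [3, Ch. VI], [15, Ch. 9]. Let $\ell$ be counting measure on $\mathbb Z$ for a walk, and Lebesgue measure for a Lévy process. Let $e_q$ be an independent time with law proportional to $e^{-qt}\ell(dt)$ on $\mathbb T$. Let $\Lambda_t$ be the first time at which $X$ or its left limit equals $M_t$. Then
$$Ee^{-\lambda M_{e_q}}=\exp\Big(-\int_{(0,\infty)}e^{-qs}\big(1-Ee^{-\lambda X_s^+}\big)\frac{\ell(ds)}s\Big),\tag{6}$$
$$Ee^{-\lambda(e_q-\Lambda_{e_q})}=\exp\Big(-\int_{(0,\infty)}e^{-qs}(1-e^{-\lambda s})(1-\rho_s)\frac{\ell(ds)}s\Big).\tag{7}$$

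Let $\nu_s$ be the law of $X_s^+$ and $m_v$ the law of $M_v$. Set $\nu_s=0$ for $s\le0$ and $m_v=0$ for $v<0$. Taking the logarithmic derivative of (6) in $q$ and inverting the transforms gives
$$t\,m_t=\int\nu_s*m_{t-s}\;\ell(ds).\tag{8}$$
In continuous time this holds for every $t$, because both sides are weakly continuous.

In continuous time $G_x$ is the right-continuous version of $t\mapsto P(M_t\le x)$. The two functions differ at no more than countably many points. We transfer estimates from the second to the first by taking right limits.

## 3. Regularity in time: proof of Theorem 4

In this section constants depend only on $\varepsilon$. For $r>0$, let $\mathcal B_r$ be the space of bounded continuous functions whose distributional Fourier transform is supported in $[-\frac1{2r},\frac1{2r}]$. Let $\mathcal B_0$ be the space of bounded Borel functions. These spaces decrease as $r$ increases, they are preserved by convolution with finite measures, and $F_t^r\in\mathcal B_r$. Products and powers of measures below are convolutions.

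The first lemma uses the classical splitting of a law into a centred bounded part and a remainder (cf. [2]).

**Lemma 5.** *Let $\mu$ be a probability measure with $\mu([0,r])\ge\varepsilon/2$ and $\mu([-r,0])\ge\varepsilon/2$. For $n\ge0$ and $g\in\mathcal B_r$,*
$$\|(\mu-\delta_0)\mu^n*g\|\le C(n+1)^{-1/2}\|g\|.$$

*Proof.* Some convex combination of the restrictions of $\mu$ to $[0,r]$ and to $[-r,0]$ has mean zero. It is dominated by $\mu$ and has mass at least $p=\varepsilon/2$. So $\mu=p\mu_1+(1-p)\mu_2$ for probability measures $\mu_1,\mu_2$, with $\mu_1$ centred and supported in $[-r,r]$.

Let $N_n$ be binomial with parameters $n,p$. Expand $\mu^{n+1}$ and $\mu_1\mu^n$ in the measures $\mu_1^j\mu_2^{n+1-j}$. The coefficients are $P(N_{n+1}=j)$ and $P(N_{n+1}=j)\,j/((n+1)p)$. Therefore
$$\|(\mu-\mu_1)\mu^n\|_{TV}\le E\Big|1-\frac{N_{n+1}}{(n+1)p}\Big|\le((n+1)p)^{-1/2}.$$
Since $E(N_n+1)^{-1}\le((n+1)p)^{-1}$, it remains to prove
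$$\|(\mu_1-\delta_0)\mu_1^j*g\|\le C\|g\|/(j+1).\tag{9}$$

This is trivial if $j=0$ or $\mu_1=\delta_0$. Otherwise scale so that $r=1$. Let $v\in(0,1]$ be the variance of $\mu_1$ and $\psi$ its characteristic function. For $|\xi|\le1$, Taylor's formula gives
$$|1-\psi|\le v\xi^2/2,\qquad|\psi'|\le v|\xi|,\qquad|\psi|\le e^{-v\xi^2/3}.$$
Take a smooth $\chi$, supported in $[-1,1]$ and equal to $1$ near $[-\frac12,\frac12]$. The function $\Phi=(\psi-1)\psi^j\chi$ satisfies
$$|\Phi|\le Cv\xi^2e^{-jv\xi^2/3},\qquad|\Phi'|\le C(v|\xi|+jv^2|\xi|^3)e^{-jv\xi^2/3}.$$
Hence $\|\Phi\|_2\le Cj^{-1}(jv)^{-1/4}$ and $\|\Phi'\|_2\le Cj^{-1}(jv)^{1/4}$.

Let $k$ be the function with Fourier transform $\Phi$. Cauchy–Schwarz and Plancherel give the Carlson–Beurling bound
$$\|k\|_1\le C(\|\Phi\|_2\|\Phi'\|_2)^{1/2}\le C/j.$$
The function on the left of (9) is $k*g$, so (9) follows. ∎

**Proposition 6.** *Let $X$ be a walk that is $\varepsilon$-balanced at times $1,\dots,n$. Let $r\ge0$ satisfy $P(|X_1|>r)\le\varepsilon/2$. Then*
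$$\|F^r_{n+k}-F^r_n\|\le C\,\frac kn\log\frac{2n}k\qquad(1\le k\le n).$$
*For the smallest such $r$, we also have $\|F_m^r-F_m\|\le Cm^{-1/2}$ for all $m\ge1$.*

*Proof.* **Scales.** For $2^j\le n$, let $s_j$ be the smallest $s\ge0$ with $P(|X_{2^j}|>s)\le\varepsilon/2$. Suppose $s_j>0$. Then $P(|X_{2^j}|\ge s_j)\ge\varepsilon/2$. A closed interval of length $s_j/2$ misses at least one of the sets $\{|y|\ge s_j\}$, $[0,\infty)$ and $(-\infty,0]$. So $Q(X_{2^j},s_j/2)\le1-\varepsilon/2$, and (4) gives
$$Q(X_m,s_j)\le C(2^j/m)^{1/2}\qquad(m\ge1,\ s_j>0).\tag{10}$$
With (3) and $j=0$, this proves the last assertion.

For the first assertion we may assume $n\ge3$. Put
$$m=\lfloor n/3\rfloor,\qquad y_j=(2^j/m)^{1/2},\qquad r_j=\max(r,s_0,\dots,s_j),\qquad g_j=F_m^{r_j}-F_m^{r_{j+1}}.$$
Then $r_0=r$ and $g_j\in\mathcal B_{r_j}$. Either $g_j=0$ or $r_j<r_{j+1}=s_{j+1}$. So $\|g_j\|\le Cy_j$ by (3) and (10).

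**Second differences.** Let $P_k$ be convolution with the law of $X_k$, and let $D_k=P_k-1$. Lemma 5, applied to the law of $X_{2^j}$, shows that $D_{2^j}P_m$ has norm at most $Cy_j$ on $\mathcal B_{r_j}$.

Let $k=2^i\le n$ and $j\le i$. By telescoping, $D_kP_m$ has norm at most $C\min\{1,k/(my_j)\}$ on $\mathcal B_{r_j}$. Now
$$D_k^2F_n^r=P_{n-3m}(D_kP_m)^2\Big(F_m^{r_i}+\sum_{j<i}g_j\Big).$$
Therefore
$$\|D_k^2F_n^r\|\le C\frac km+C\sum_{j<i}\min\Big\{y_j,\frac{(k/m)^2}{y_j}\Big\}\le C\frac kn,$$
because the terms of the sum decay geometrically on both sides of $y_j=k/m$.

**First differences.** We use Marchaud's argument. Since $D_{2k}=2D_k+D_k^2$,
$$\Big\|\frac{D_kF_n^r}k-\frac{D_{2k}F_n^r}{2k}\Big\|\le\frac Cn .$$
Sum this along the powers of two from $k$ up to the one in $(n/2,n]$, and there use $\|D_\cdot F_n^r\|\le1$. This proves the claim when $k$ is a power of two.

For general $k$, use its binary expansion, the identity $D_{a+b}=D_a+P_aD_b$, and the bound $\sum_{2^i\le k}2^i\log(2n/2^i)\le Ck\log(2n/k)$. ∎

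*Proof of Theorem 4.* For walks, combine the two assertions of Proposition 6. For a Lévy process with $u/t$ rational, apply the result for walks to $(X_{jt/n})_{j\ge0}$, with $k=nu/t$ an integer, and let $n\to\infty$. General $u$ follows from the weak continuity of the law of $X_{t+u}$. ∎

## 4. Four estimates

From now on we work in one of two settings.

**Setting A (Theorem 1).** Rescale time so that $\Delta=1$. The hypothesis implies that $P(X_t>0)$ and $P(X_t<0)$ are positive for each $t>0$. Both are lower semicontinuous in $t$. So we can choose $\varepsilon$ with
$$\varepsilon\le\rho_t\le1-\varepsilon\qquad(t\in\mathbb T,\ t\ge1).$$
Put $t_0=1$. Fix $r>0$ with $P(|X_s|>r)\le\varepsilon/2$ for all $s\in\mathbb T\cap[1,2]$. Constants may depend on $X$, but never on levels or times.

**Setting B (Theorem 3).** Put $t_0=0$ and $r=0$. Constants depend only on $\varepsilon$, except in Section 7.

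Let $\gamma=1-\varepsilon/4$. In both settings, for $t,u\in\mathbb T$ with $t>0$,
$$\|F_{t+u}^r-F_t^r\|\le C\big((u+t_0)/t\big)^\gamma.\tag{11}$$
In Setting B this is Theorem 4, and for walks it is Proposition 6. For a Lévy process in Setting A, any $u\ge1$ is an integer multiple of some $s\in[1,2]$. Apply Proposition 6 to $(X_{js})_j$ with $n=\lfloor t/s\rfloor$, and convolve with the law of $X_{t-ns}$. For $u<1$, compare both terms with $F^r_{t-1}$. The cases these arguments leave out, where $u+1\ge t/4$, are trivial.

Put $I_x(t)=\int_0^tG_x(v)\,dv$. For $t\in\mathbb T$ this equals $\int_{(0,t]}G_x(t-s)\ell(ds)$. By (8),
$$\int_{(0,t]}(1-\rho_s)G_x(t-s)\,\ell(ds)\le tG_x(t)\le\int_{(0,t]}P(X_s\le x)G_x(t-s)\,\ell(ds).\tag{12}$$

**Lemma 7.** *For $v>0$ and $2t_0\le v\le t$, we have $I_x(t)\le CtG_x(t)$ and $G_x(v)\le C(t/v)^{1-\varepsilon/2}G_x(t)$.*

*Proof.* By (12) and the concavity of $I_x$, for real $t\ge2t_0$,
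$$tG_x(t)\ge\varepsilon I_x(t-t_0)\ge\tfrac\varepsilon2I_x(t).$$
So $t^{-\varepsilon/2}I_x(t)$ is nondecreasing on this range. Hence $vG_x(v)\le I_x(v)\le(v/t)^{\varepsilon/2}I_x(t)\le C(v/t)^{\varepsilon/2}tG_x(t)$. ∎

**Lemma 8.** *For $u,v\in\mathbb T$ with $u>0$ and $u\ge t_0$, put*
$$B_u(v)=\exp\Big(-\int_{(u,u+v]}(1-\rho_s)\frac{\ell(ds)}s\Big)\le C\Big(\frac u{u+v}\Big)^\varepsilon.$$
*Then $P(M_v>M_{v-u})\le CB_u(v)$ for $v\ge u$, and $\|m_v-m_{v-u}\|_{TV}\le CB_u(v)$ for all $v\ge0$.*

*Proof.* If $v\le2u$, then $B_u(v)\ge1/3$ and there is nothing to prove.

The probability $b(v)=P(M_v>M_{v-u})$ equals $P(M'_u>M_{v-u}-X_{v-u})$, where $M'$ is an independent copy of $M$. By time reversal, $M_s-X_s$ has the law of $-\inf_{[0,s]}X$. So $b$ is nonincreasing.

Let $v>2u$ and $q=1/v$, so that $P(u\le e_q\le v)\ge c$. Then
$$c\,b(v)\le P(e_q-\Lambda_{e_q}\le u)\le3\,Ee^{-(e_q-\Lambda_{e_q})/u}\le CB_u(v).$$
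The last step uses (7) and the inequality $e^{-s/v}(1-e^{-s/u})\ge1-s/v-e^{-s/u}$ on $(u,u+v]$. Finally, $\|m_v-m_{v-u}\|_{TV}\le2b(v)$. ∎

The next lemma bounds the concentration of $X_t$ by a persistence probability. It takes the place of the local limit theorem.

**Lemma 9.** *For every level $a$ and $t\in\mathbb T$ with $t>4t_0$,*
$$\sup_yP(y-a<X_t+rZ\le y)\le C\big(G_a(t)+t_0t^{-\gamma}\big).$$

*Proof.* Write $\tau=\tau_a$. We have $X_\tau\ge a$. The strong Markov property and (11) give
$$\begin{aligned}F_t^r(y)&\le P(\tau>t/2)+E\big[F^r_{t-\tau}(y-a);\,\tau\le t/2\big]\\&\le F_t^r(y-a)+Ct^{-\gamma}\big(t_0+E(\tau\wedge t)^\gamma\big).\end{aligned}$$
Since $\gamma>1-\varepsilon/2$, Lemma 7 gives
$$E(\tau\wedge t)^\gamma=\gamma\int_0^tv^{\gamma-1}G_a(v)\,dv\le Ct_0+Ct^\gamma G_a(t).\qquad∎$$

**Lemma 10.** *Assume (1). If $t\to\infty$ and $x=x(t)$ satisfies $G_x(t)\to0$, then $G_x(\lambda t)/G_x(t)\to\lambda^{-\rho}$ uniformly in $\lambda\in[\frac12,1]$.*

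*Proof.* Fix $\delta\in(0,\frac14)$. By (3) and (4), $\|F^r_s-F_s\|\to0$ as $s\to\infty$. Lemmas 9 and 7 therefore show that $P(0<X_s\le x)\to0$ uniformly in $s\in[\delta t,t]$.

Apply (12) at a time $v\in[t/2,t]$. Since $G_x$ is nonincreasing, the range $s\le\delta t$ contributes at most $C\delta I_x(v)$ to either integral. As $\delta$ is arbitrary,
$$vG_x(v)/I_x(v)\to1-\rho\quad\text{uniformly in }v\in[t/2,t].$$
For walks this extends from integer to real $v$, since $G_x$ is constant between integers. Integrating $I_x'/I_x$ gives $I_x(\lambda t)/I_x(t)\to\lambda^{1-\rho}$. The claim follows from these two limits. ∎

## 5. Removing the smoothing

This section concerns Setting A. For $t\ge1$ define
$$T(t)=\exp\Big(-\int_{(1,t]}\rho_s\frac{\ell(ds)}s\Big).$$
Then
$$c\,(t/v)^\varepsilon\le T(v)/T(t)\le C(t/v)^{1-\varepsilon}\qquad(1\le v\le t).\tag{13}$$
In particular $t^{-\gamma}=o(T(t))$.

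Let $U$ be the renewal function of the strict ascending ladder heights. In a suitable normalization, the Wiener–Hopf factorization gives
$$P(M_{e_q}\le a)\le\kappa(q)U(a),\qquad\kappa(q)=\exp\int_{(0,\infty)}(e^{-s}-e^{-qs})\rho_s\frac{\ell(ds)}s.$$
Indeed, the left side is $\kappa(q)$ times the $q$-discounted renewal function. Taking $q=1/t$, we get
$$G_a(t)\le C\,U(a)\,T(t)\qquad(t\ge1).\tag{14}$$
By the elementary renewal theorem, $U(a)/a\to0$ if the ladder heights have infinite mean.

Let $\varphi$ be the characteristic function of $X_1$. Put $R=\pi/d$ if $X_1$ is lattice with maximal span $d$, and $R=1$ otherwise. Then $|\varphi|<1$ on $(0,R]$. Define $J(t)=\int_{-R}^R|\varphi|^t\,d\xi$.

**Lemma 11.** *We have $J(t)=O(T(t))$. There is a bounded nonincreasing function $\eta$ such that, for $t\in\mathbb T$ with $t\ge1$ and all integers $k\ge1$,*
$$\|F_{t+k}-F_t\|\le C(k/t)^\gamma+\eta(t)T(t).$$
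*If $X$ is not exceptional, $\eta$ can be chosen with $\eta(t)\to0$.*

*Proof.* **The size of $J$.** Let $a\ge1/R$ be so large that $|\varphi_Z(r\xi)|\ge\frac12$ for $|\xi|\le1/a$. By (5), Lemma 9 and (14),
$$a\int_{|\xi|\le1/a}|\varphi|^{2t}d\xi\le CQ(X_t+rZ,a)\le C\big(U(a)T(t)+t^{-\gamma}\big),$$
with $C$ independent of $a$. The integral over $1/a\le|\xi|\le R$ is exponentially small in $t$. Using (13) and the monotonicity of $J$, we obtain
$$\limsup_{t\to\infty}J(t)/T(t)\le CU(a)/a.$$
Thus $J=O(T)$ always, and $J=o(T)$ if the ladder heights have infinite mean.

**Low frequencies.** Let $w$ be a Schwartz function whose Fourier transform $\chi$ equals $1$ on some interval $[-\delta,\delta]$ and is supported where $\varphi_Z(r\xi)\ne0$. The quotient $\chi(\xi)/\varphi_Z(r\xi)$ is $C^1$ with compact support, so it is the Fourier transform of an integrable function. Hence (11) gives $\|w*(F_{t+k}-F_t)\|\le C(k/t)^\gamma$.

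The function $A(t)=\|F_t-w*F_t\|$ is nonincreasing, so
$$\|F_{t+k}-F_t\|\le C(k/t)^\gamma+2A(t).$$

**High frequencies.** For $L\ge R$,
$$\begin{aligned}A(t)&\le C\|F_t-F_t^{1/L}\|+\|F_t^{1/L}-w*F_t^{1/L}\|\\&\le\frac CL\int_{|\xi|\le L}|\varphi|^td\xi+C\int_{\delta\le|\xi|\le L}|\varphi|^td\xi .\end{aligned}$$
Here we used (3) and (5) for the first term and Fourier inversion for the second. The constants do not depend on $L$.

Taking $L=R$ gives $A\le CJ$. This proves the lemma with $\eta$ bounded, and with $\eta\to0$ when the ladder heights have infinite mean. It remains to treat non-periodic $X$, for which there are two cases.

If $X_1$ is non-lattice, then $|\varphi|<1$ away from $0$. So for every fixed $L$, $A(t)$ is at most $CJ(t)/L$ plus an exponentially small term. Hence $A=o(T)$.

Otherwise $X$ lives on $d\mathbb Z$, where $d$ is the maximal span, and we may take $d=1$. Replace $F_t$ by the distribution function of $X_t+V$, with $V$ independent and uniform on $[0,1]$. This is a shifted linear interpolation of $F_t$, so $\|F_{t+k}-F_t\|$ is unchanged. The low-frequency bound still holds. By Fourier inversion and periodicity, the new $A(t)$ is at most
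$$C\int_{|\xi|\ge\delta}|\varphi|^t\frac{|\sin(\xi/2)|}{\xi^2}\,d\xi\le C\int_{-\pi}^\pi|\xi|\,|\varphi|^td\xi.$$
For every $\delta'>0$, the last integral is at most $\delta'J(t)$ plus an exponentially small term. So it is $o(T(t))$. ∎

## 6. Proofs of Theorem 1 and Theorem 3(a), (b)

Write $\nabla_uf(t)=f(t)-f(t-u)$. For $x\ge0$ put
$$W(t)=tG_x(t),\qquad h_x^u(t)=\frac{P(t-u<\tau_x\le t)}u,\qquad\beta=\gamma+\varepsilon-1=\frac{3\varepsilon}4 .$$
In Setting A, $u$ is a positive integer. In Setting B, $u$ is any positive number.

**Proposition 12.** *For all $x\ge0$ and $t\in\mathbb T$ with $t\ge2u$,*
$$|\nabla_u^2W(t)|\le Cu\big[(u/t)^\beta+u^{-\varepsilon}\bar\eta(t)\big].$$
*In Setting B, $\bar\eta=0$. In Setting A, $\bar\eta$ is bounded and nonincreasing, and it tends to zero if $X$ is not exceptional.*

*Proof.* Apply $\nabla_u$ twice to (8), putting one difference on each factor:
$$\nabla_u^2(tm_t)=\int_{(0,t]}(\nabla_u\nu)_s*(\nabla_um)_{t-s}\;\ell(ds).\tag{15}$$
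For a signed measure $\sigma$, let $\|\sigma\|_K=\sup_y|\sigma((-\infty,y])|$. Then $\|\sigma*\sigma'\|_K\le\|\sigma\|_K\|\sigma'\|_{TV}$.

Lemma 8 gives $\|(\nabla_um)_{t-s}\|_{TV}\le CB_u(t-s)$. Lemma 11 in Setting A, or (11) in Setting B, gives
$$\|(\nabla_u\nu)_s\|_K\le C(u/s)^\gamma+C\,\mathbf 1_{\{s>2u\}}\,\eta(s/2)T(s).$$
The last term is absent in Setting B, and for $s\le2u$ the bound is trivial.

The first term contributes to the $K$-norm of (15) at most
$$C\int_{(0,t]}\Big(\frac us\Big)^\gamma\Big(\frac u{u+t-s}\Big)^\varepsilon\ell(ds)\le Ct(u/t)^{\gamma+\varepsilon}=Cu(u/t)^\beta.$$

For the second term, the definitions give $B_u(v)\le C\frac u{u+v}\frac{T(u)}{T(u+v)}$. For $2u<s\le t$, (13) therefore yields
$$T(s)B_u(t-s)\le C\,uT(u)\,t^{1-2\varepsilon}s^{\varepsilon-1}(1+t-s)^{\varepsilon-1}.$$
Also $T(u)\le Cu^{-\varepsilon}$. The quantity
$$t^{1-2\varepsilon}\int_{(2,t]}\eta(s/2)\,s^{\varepsilon-1}(1+t-s)^{\varepsilon-1}\ell(ds)$$
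is bounded, by comparison with a beta integral, and it tends to $0$ if $\eta$ does. Let $\bar\eta$ be its least nonincreasing majorant. Evaluating (15) on $(-\infty,x]$ completes the proof. ∎

We have $\nabla_{2u}=2\nabla_u-\nabla_u^2$ and $\nabla_uW(t)/u=G_x(t)-(t-u)h_x^u(t)$. Therefore
$$\big|(t-u)h_x^u(t)-(t-2u)h_x^{2u}(t)\big|=\frac{|\nabla_u^2W(t)|}{2u}.\tag{16}$$

### Proof of Theorem 1

Sum (16) over powers of two. For $u=2^j\le t/2$, Proposition 12 gives
$$|(t-1)h_x^1(t)-(t-u)h_x^u(t)|\le C\big[(u/t)^\beta+\bar\eta(t)\big].$$
Choose first $u\in(t/4,t/2]$ and use $h_x^u\le1/u$. This gives $h_x^1(t)\le C/t$. The same inequality then gives, for all $x\ge0$ and all $u=2^j\le t/2$,
$$t\,h_x^u(t)\le C,\qquad t\,|h_x^1(t)-h_x^u(t)|\le C\big[(u/t)^\beta+\bar\eta(t)\big].\tag{17}$$

Now let $u\le t/4$ and $s=\lfloor t/2\rfloor$. By the Markov property,
$$h_x^u(t)=E\big[h^u_{x-X_s}(t-s);\ \tau_x>s\big].$$
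Apply (17) inside the expectation, and use $G_x(s)\le CG_x(t)$ from Lemma 7. We obtain
$$t\,h_x^1(t)\le CG_x(t),\qquad t\,|h_x^1(t)-h_x^u(t)|\le CG_x(t)\big[(u/t)^\beta+\bar\eta(t/2)\big].\tag{18}$$
These are (a) and (b).

For (c), fix a small $\delta>0$ and take $u=2^j\in(\delta t/2,\delta t]$. By Lemma 10,
$$\frac{t\,h_x^u(t)}{G_x(t)}=\frac tu\Big(\big(1-\tfrac ut\big)^{-\rho}-1\Big)+o(1)=\rho+O(\delta)+o(1).$$
By (18), $\limsup|t\,h_x^1(t)/G_x(t)-\rho|\le C\delta^\beta$. Let $\delta\to0$. Fixed levels are covered, since $G_x(t)\to0$ by (14). ∎

### Proof of Theorem 3: existence, (a) and (b)

Fix $x>0$. A balanced process cannot drift to $-\infty$, so $0<\tau_x<\infty$ almost surely. By Lemma 8, $G_x$ is continuous on $(0,\infty)$.

Fix $u>0$. By (16) and Proposition 12, the continuous functions $h_x^{2^{-j}u}$ converge locally uniformly on $(0,\infty)$ as $j\to\infty$. They also converge to $-G_x'$ in the sense of distributions. So $G_x$ is $C^1$, and $h_x=-G_x'$ is a continuous density of $\tau_x$.

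Summing (16) over $u/2,u/4,\dots$ gives
$$|t\,h_x(t)-(t-u)h_x^u(t)|\le C(u/t)^\beta\qquad(0<u\le t/2).$$
Partial sums give the same bound with $(t-u')h_x^{u'}(t)$ in place of $t\,h_x(t)$, for $u'=2^{-j}u$ and all $x\ge0$.

Repeat the derivation of (17) and (18) with $h_x^{u'}$ in place of $h_x^1$, with $s=t/2$ and with $\bar\eta=0$. Then let $u'\to0$. We obtain (18) with $h_x$ in place of $h_x^1$, for all $t>0$ and $0<u\le t/4$. This proves (a). Part (b) follows from Lemma 10 exactly as above. ∎

## 7. Small times: proof of Theorem 3(c)

Here constants may depend on $X$ and $x$, and all times are small. Fix an integer $N\ge2$ with $1-1/N>\gamma$, and put $\delta=x/(4N)$. Call a jump *large* if its modulus exceeds $\delta$. Let $\lambda$ be the rate of large jumps, and let $Y$ be $X$ with these jumps removed.

By Doob's inequality, $P(\sup_{s\le t}|Y_s|>\delta)\le Ct$. The jumps of $Y$ are bounded by $\delta$. So to leave $[-x/2,x/2]$, $Y$ must make $N$ successive displacements of size at least $\delta$. By the strong Markov property,
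$$P\Big(\sup_{s\le t}|Y_s|>x/2\Big)\le Ct^N,\qquad\text{and hence}\qquad P(M_t>x/2)\le Ct.\tag{19}$$
Conditioning on the number of large jumps and using $\Pi(\{x\})=0$, we also get
$$P(\tau_x\le t)=t\,\Pi((x,\infty))+o(t).\tag{20}$$

We claim that
$$\sup_{z\ge x/2}\big|(\nabla_u\nu)_s((z,\infty))\big|\le Cs\,(u/s)^\gamma,\tag{21}$$
$$\big|(\nabla_um)_v\big|\big((x/2,\infty)\big)\le Cv\,(u/v)^{\varepsilon/2},\tag{22}$$
where $|\cdot|$ in (22) is the total variation measure. For $s\le2u$ and $v\le2u$, both follow from (19).

*Proof of (21) for $s>2u$.* Since $P(X_s\ne Y_s)\le\lambda s$, the process $Y$ is $\varepsilon/2$-balanced at small times. By Theorem 4, the distribution functions of $Y_s$ and $Y_{s-u}$ differ by at most $C\omega$, where $\omega=(u/s)\log(2s/u)$. Write
$$P(X_s>z)=\sum_{k\ge0}e^{-\lambda s}\frac{(\lambda s)^k}{k!}P(Y_s+\Sigma_k>z),$$
where $\Sigma_k$ is a sum of $k$ independent large jumps.

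Replacing $s$ by $s-u$ in the Poisson weights changes the sum by at most $2\lambda u$. Replacing $Y_s$ by $Y_{s-u}$ changes the terms with $k\ge1$ by at most $Cs\omega$ in total. It changes the term $k=0$ by at most $C\min(s^N,\omega)\le Cs\,\omega^{1-1/N}$. Each of these is at most $Cs(u/s)^\gamma$.

*Proof of (22) for $v>2u$.* The left side is at most $2P(M_v>M_{v-u},\,M_v>x/2)$.

By (19) and Lemma 8, the part of this event with no large jump in $[0,v]$ has probability at most
$$C\min\big(v^N,(u/v)^\varepsilon\big)\le Cv(u/v)^{\varepsilon/2}.$$
For the other part, condition on the time $\sigma$ of the first large jump and apply Lemma 8 to the process after that jump. The probability is at most
$$C\lambda\int_0^v\Big(\frac u{v-\sigma}\Big)^\varepsilon d\sigma\le Cv(u/v)^\varepsilon.$$
This proves (22).

*Conclusion.* Let $t\ge2u$ and evaluate (15) on $(x,\infty)$:
$$-\nabla_u^2W(t)=\int_0^tds\int(\nabla_um)_{t-s}(dy)\,(\nabla_u\nu)_s\big((x-y,\infty)\big).$$
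For $y\le x/2$ use (21) and Lemma 8. For $y>x/2$ use (22) and (11). This gives
$$|\nabla_u^2W(t)|\le Ct\int_0^t\Big(\frac us\Big)^\gamma\Big(\frac u{t-s}\Big)^{\varepsilon/2}ds\le C\,t\,u\,(u/t)^{\varepsilon/4}.$$
Take $u=\theta t$ with $\theta\le\frac12$, and sum (16) over $u/2,u/4,\dots$. We get
$$|h_x(t)-(1-\theta)h_x^{\theta t}(t)|\le C\theta^{\varepsilon/4}.$$
By (20), $h_x^{\theta t}(t)\to\Pi((x,\infty))$ as $t\downarrow0$. Letting $\theta\downarrow0$ finishes the proof. ∎

## 8. Proof of Theorem 2

Sufficiency is Theorem 1(c).

Conversely, write $\tau=\tau_0$, $H=X_\tau$ and $p_n=P(\tau=n)$, and assume $np_n/G_0(n)\to\rho$. Then $G_0$ is regularly varying with index $-\rho$. So (1) holds by [14, 6], and we are in Setting A.

Letting $\lambda\to\infty$ in (6) gives $P(\tau>e_{1/n})\ge cT(n)$. Lemma 7 gives $P(\tau>e_{1/n})\le CG_0(n)$. Together with (14), this shows that $G_0(n)\asymp T(n)$.

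Suppose that $X$ is exceptional. Scale so that $d=1$. Then $X_n\in bn+\mathbb Z$ with $b\notin\mathbb Z$, and $EH<\infty$. We derive a contradiction.

Differentiating Sparre Andersen's formula $1-Ez^\tau=\exp(-\sum_n\rho_nz^n/n)$ gives the identity (cf. [1])
$$np_n=\rho_n-\sum_{k<n}p_k\rho_{n-k}=P(\tau\le n,\ 0<X_n\le H).\tag{23}$$

Put $f_n=\frac1{2\pi}\int_{-\pi}^\pi\varphi^n\,d\xi$, which is real. We know that $J=O(T)$, and that frequencies outside any neighbourhood of $0$ contribute exponentially little. So Fourier inversion gives
$$\sup_yP(X_n=y)\le CT(n),\qquad f_{n+1}=f_n+o(T(n)),\qquad P(X_{n-k}=y)=f_n+o(T(n)).$$
The last relation holds for fixed $k$, uniformly in bounded $y\in b(n-k)+\mathbb Z$.

Let $y_n\in(0,1]$ be the least positive point of $bn+\mathbb Z$. The number of points of $bn+\mathbb Z$ in $(0,H]$ is at most $H+1$. Its mean is $g(y_n)$, where
$$g(y)=\sum_{j\ge0}P(H\ge y+j).$$

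In (23), condition on $(\tau,H)$. By dominated convergence, the event $\{\tau\le(1-\delta)n\}$ contributes $f_ng(y_n)+o(T(n))$. By Theorem 1(a), the event $\{(1-\delta)n<\tau\le n\}$ has probability at most $C\delta T(n)$ for large $n$. As $\delta$ is arbitrary,
$$np_n=f_n\,g(y_n)+o(T(n)).$$

Now $np_n\sim\rho G_0(n)\asymp T(n)$ and $g$ is bounded. So $f_n\ge cT(n)$ for large $n$. Comparing $n$ with $n+1$, we conclude that $g(y_{n+1})-g(y_n)\to0$.

On the other hand, $y_1\in(0,1)$, and $H\in y_1+\mathbb Z$ on the event $\{\tau=1\}$. Hence
$$g(y)-g(y')\ge P(X_1>0)>0\qquad\text{whenever }0<y\le y_1<y'\le1.$$
The sequence $y_n$ visits both $(0,y_1]$ and $(y_1,1]$ infinitely often. Indeed, for rational $b$ it is periodic and takes the values $y_1$ and $1$, and for irrational $b$ it is dense. So $g(y_{n+1})-g(y_n)$ does not tend to $0$. This is the required contradiction. ∎

## References

1. L. Alili, R. A. Doney, Wiener–Hopf factorization revisited and some applications. *Stochastics Stochastics Rep.* 66 (1999).
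2. T. V. Arak, A. Yu. Zaitsev, *Uniform Limit Theorems for Sums of Independent Random Variables*. Proc. Steklov Inst. Math. 174 (1988).
3. J. Bertoin, *Lévy Processes*. Cambridge University Press, 1996.
4. J. Bertoin, R. A. Doney, Spitzer's condition for random walks and Lévy processes. *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).
5. A. A. Borovkov, On the asymptotic behavior of distributions of first-passage times, I, II. *Math. Notes* 75 (2004).
6. R. A. Doney, Spitzer's condition and ladder variables in random walks. *Probab. Theory Related Fields* 101 (1995).
7. R. A. Doney, Local behaviour of first passage probabilities. *Probab. Theory Related Fields* 152 (2012); arXiv:1006.5316.
8. R. A. Doney, V. Rivero, Asymptotic behaviour of first passage time distributions for Lévy processes. *Probab. Theory Related Fields* 157 (2013), with erratum (2016); arXiv:1107.4415.
9. R. A. Doney, M. S. Savov, The asymptotic behavior of densities related to the supremum of a stable process. *Ann. Probab.* 38 (2010).
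10. M. S. Eppel, A local limit theorem for the first overshoot. *Siberian Math. J.* 20 (1979).
11. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
12. M. Kwaśnicki, J. Małecki, M. Ryznar, First passage times for subordinate Brownian motions. *Stochastic Process. Appl.* 123 (2013); arXiv:1110.0401.
13. V. V. Petrov, *Sums of Independent Random Variables*. Springer, 1975.
14. B. A. Rogozin, The distribution of the first ladder moment and height and fluctuation of a random walk. *Theory Probab. Appl.* 16 (1971).
15. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press, 1999.
16. V. A. Vatutin, V. Wachtel, Local probabilities for random walks conditioned to stay positive. *Probab. Theory Related Fields* 143 (2009); arXiv:0711.1302.
17. H. Wu, W. Xu, Large excursions of reflected Lévy processes: local asymptotics. arXiv:2610.35750 (2026).
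18. A. Yu. Zaitsev, Estimates of stability with respect to the number of summands for distributions of successive sums of independent identically distributed vectors. arXiv:2310.20283 (2023).
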